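\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\mathcal}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\epsilon}
\newcommand{\dimh}{\dim_{\rm H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Multiple points and local nondeterminism for systems of non-linear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\R^d$-valued solution $u$ of a system of stochastic heat equations on an interval, with multiplicative space-time white noise and smooth, uniformly elliptic coefficients. By means of Malliavin calculus, we bound the joint density of the values of $u$ at any finite number of space-time points. When the points merge, the bound blows up at the Gaussian rate, so it can replace strong local nondeterminism. We use it to solve the problem of multiple points, critical dimensions included: $u$ has points of multiplicity $k$ if and only if $(k-1)d<6k$. We give the corresponding criteria for multiple points that occur at a single time, and we compute the Hausdorff dimension of the set of multiple points for $d\ge6$. We also show that $u$ has jointly continuous local times for $d\le5$. Finally, for Lipschitz coefficients, we prove uniform dimension theorems in the full range of dimensions. In particular, $x\mapsto u(t,x)$ doubles the dimension of all sets, at all times, as soon as $d\ge2$.
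\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H15, 60G17; Secondary: 60H07, 60J55.

\smallskip
\noindent{\it Key words and phrases.} Multiple points, critical dimension, local nondeterminism, local times, uniform dimension, stochastic heat equation, Malliavin calculus.

\section{Introduction and main results}

Let $u=(u_1,\dots,u_d)$ solve the system
\begin{equation}\label{e1}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+\sigma(u)\dot W+b(u),\qquad t\in[0,T],\ x\in[0,1],
\end{equation}
with $u(0,\cdot)=0$ and Neumann boundary conditions. The $d$ components of $\dot W$ are independent space-time white noises, $\sigma$ takes values in the $d\times d$ matrices, and $b$ takes values in $\R^d$. We write $v$ for the Gaussian solution that corresponds to $\sigma\equiv I_d$, $b\equiv0$ and the same noise.

One can picture $x\mapsto u(t,x)$ as a string that moves in $\R^d$. Our main aim is to decide in which dimensions this string visits some position $k$ times, and in which dimensions it crosses itself.

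For Brownian motion, such questions go back to \textsc{Dvoretzky, Erd\H os and Kakutani} \cite{DEK}. \textsc{Talagrand} \cite{Tal} settled the critical dimensions for fractional Brownian motion. For the linear string, \textsc{Mueller and Tribe} \cite{MT} determined when there are double points of several kinds, and \textsc{Dalang, Lee, Mueller and Xiao} \cite{DLMX} excluded multiple points in the critical dimensions for a class of Gaussian fields that includes linear heat systems. All these proofs depend on Gaussian structure.

When $\sigma$ is not constant, the literature concerns the probability of hitting a {\em fixed} set. \textsc{Dalang, Khoshnevisan and Nualart} \cite{DKN} bounded this probability by means of a two-point density estimate, from which \textsc{Dalang and Pu} \cite{DP} later removed an arbitrarily small loss in the exponent. \textsc{Dalang, Nualart and Pu} \cite{DNP} sharpened the upper bound for systems with independent components, and \textsc{Dalang, Mueller and Xiao} \cite{DMX} proved that almost all points are polar for $d=6$. We know of no result on multiple points for multiplicative noise. The second moment method requires the joint density at $2k$ points that may approach each other at unrelated speeds, and the critical dimensions require an argument that loses nothing in the exponents.

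We shall use the following hypotheses.
\begin{itemize}
\item[{\bf P0}] $\sigma$ and $b$ are globally Lipschitz, and $\sigma(z)$ is invertible for every $z$.
\item[{\bf P1}] $\sigma$ and $b$ are $C^\infty$, and they and all their derivatives are bounded.
\item[{\bf P2}] There is $c>0$ such that $\|\sigma(z)\xi\|\ge c\|\xi\|$ for all $z,\xi\in\R^d$.
\end{itemize}
Conditions {\bf P1} and {\bf P2} are those of \cite{DKN}; together they imply {\bf P0}.

Space-time points are written $p=(t,x)$. We set $\cO=(0,T)\times(0,1)$ and
\[
\Delta(p,p')=|t-t'|^{1/2}+|x-x'| .
\]
Given distinct points $p_1,\dots,p_n$, put $r_1=1$, and for $i\ge2$ choose $\pi(i)<i$ such that
\[
r_i:=\min_{j<i}\Delta(p_i,p_j)=\Delta(p_i,p_{\pi(i)}).
\]
Define the $\R^{nd}$-valued random vector $Z=(Z_1,\dots,Z_n)$ by
\begin{equation}\label{Z}
Z_1=u(p_1),\qquad Z_i=r_i^{-1/2}\big(u(p_i)-u(p_{\pi(i)})\big),\quad 2\le i\le n .
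\end{equation}
Its Malliavin matrix $\gamma_Z$ and the norms $\|\cdot\|_{N,q}$ are recalled in Section \ref{sec3}.

\begin{thm}\label{t1}
Assume {\bf P1} and {\bf P2}. Fix $n\ge1$ and a compact set $K\subset\cO$. The following hold for all distinct $p_1,\dots,p_n\in K$, with constants that do not depend on these points.
\begin{itemize}
\item[\rm(a)] For every $q\ge1$, $\E[(\det\gamma_Z)^{-q}]\le c$.
\item[\rm(b)] For every $q\ge0$ and every multi-index $\alpha$, there are $c$ and $N$ such that for all $\Phi\in\mathbb D^\infty$, the measure $\E[\Phi\,1_{\{Z\in dz\}}]$ has a smooth density $f^\Phi$, and
\[
|\partial^\alpha f^\Phi(z)|\le c\,\|\Phi\|_{N,4}\,(1+\|z\|)^{-q}.
\]
\item[\rm(c)] For every $q\ge0$, the density of $(u(p_1),\dots,u(p_n))$ at $(z_1,\dots,z_n)$ is at most
\[
c\prod_{i=1}^n r_i^{-d/2}\Big(1+\frac{\|z_i-z_{\pi(i)}\|}{r_i^{1/2}}\Big)^{-q},\qquad\text{where } z_{\pi(1)}:=0 .
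\]
\end{itemize}
\end{thm}

For $v$, the density at the origin is of exact order $\prod r_i^{-d/2}$, so the exponents in (c) cannot be improved. For Gaussian fields, bounds of this form come from strong local nondeterminism (\textsc{Pitt} \cite{Pitt}). For \eqref{e1}, the case $n=2$ is in \cite{DKN,DP}. \textsc{Bally and Pardoux} \cite{BP} proved smoothness of $n$-point densities at a fixed time, without rates, and \textsc{Boufoussi and Nachit} \cite{BN} obtained rates for points that lie on a line $x=\text{constant}$. On such a line one can condition on the past, one point after another. This is not possible for points with the same time coordinate.

The idea behind Theorem \ref{t1} is taken from \cite{DKN}. There, a pair of values is rewritten as a value and an increment. The eigenvalues of the Malliavin matrix then fall into two groups, and each group is estimated at its own order of magnitude. With $n$ points there may be $n$ different orders, and an estimate based on the smallest one is far too weak for our purposes. We separate them by assigning to each point $p_i$ its own perturbation of the noise, supported at a scale slightly below $r_i$. This perturbation moves $u(p_i)$ and barely moves the earlier values, so the resulting matrix is nearly triangular. The use of such bump functions comes from the Gaussian theory \cite{Pitt}; here they are corrected by the adapted factor $\sigma(u)^{-1}$.

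After stating the applications of Theorem \ref{t1}, we prove them in Section \ref{sec2}, taking that theorem for granted. Section \ref{sec3} collects what we need from Malliavin calculus, and Section \ref{sec4} contains the proof of Theorem \ref{t1}. Estimates on the Green kernel are gathered in the Appendix.

\medskip
We turn to multiple points. Let $k\ge2$. A {\em multiple $k$-tuple} consists of distinct points $p_i=(t_i,x_i)\in\cO$ with $u(p_1)=\dots=u(p_k)$. The common value is a {\em point of multiplicity $k$}, and $M_k$ denotes the set of these values. As in \cite{MT}, we distinguish three types of tuples. To each we attach a number $Q$:
\begin{center}
\begin{tabular}{lll}
type I: & the times are arbitrary, & $Q=6k$;\\
type II: & $t_1=\dots=t_k$, & $Q=2k+4$;\\
type III: & $t_1=\dots=t_k=t_0$, for a given $t_0\in(0,T)$, & $Q=2k$.
\end{tabular}
\end{center}

\begin{thm}\label{t2}
Assume {\bf P1} and {\bf P2}. Fix $k\ge2$ and one of the three types.
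\begin{itemize}
\item[\rm(a)] If $(k-1)d<Q$, then a.s.\ every non-empty open subset of $\cO$ (which meets the line $t=t_0$, for type {\rm III}) contains a multiple $k$-tuple of this type.
\item[\rm(b)] If $(k-1)d\ge Q$, then a.s.\ there is no multiple $k$-tuple of this type.
\item[\rm(c)] If $d\ge6$ and $(k-1)d<6k$, then $\dimh M_k=6k-(k-1)d$ a.s.
\end{itemize}
\end{thm}

Substituting particular values of $k$ and $d$ gives the following.

\begin{cor}
Assume {\bf P1} and {\bf P2}.
\begin{itemize}
\item[\rm(a)] There are double points if and only if $d\le11$, and triple points if and only if $d\le8$. The largest multiplicity is $6$ when $d=7$. All finite multiplicities occur when $d\le6$.
\item[\rm(b)] The string crosses itself at some time if and only if $d\le7$, and at a given time if and only if $d\le3$.
\end{itemize}
\end{cor}

The second application concerns local times. For the one-parameter process $t\mapsto u(t,x)$, they were studied in \cite{BN}.

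\begin{thm}\label{t3}
Assume {\bf P1}, {\bf P2} and $d\le5$. Almost surely, for every closed rectangle $B\subset\cO$, the image under $u$ of Lebesgue measure on $B$ has a density $L(z,B)$, which is jointly continuous in $z$ and the corners of $B$. It is H\"older continuous in $z$ of every order less than $\min(1,3-d/2)$. In particular, $u(B)$ has interior points whenever $B$ does.
\end{thm}

The last result is an analogue of the dimension doubling theorem of \textsc{Kaufman} \cite{Kau}. We write $\dimh^\Delta$ for Hausdorff dimension in the metric $\Delta$.

\begin{thm}\label{t4}
Assume {\bf P0}. The following hold outside a single null set.
\begin{itemize}
\item[\rm(a)] If $d\ge2$, then $\dimh u(\{t\}\times F)=2\dimh F$ for all $t\in(0,T)$ and $F\subset(0,1)$.
\item[\rm(b)] If $d\ge4$, then $\dimh u(F\times\{x\})=4\dimh F$ for all $x\in(0,1)$ and $F\subset(0,T)$.
\item[\rm(c)] If $d\ge6$, then $\dimh u(E)=2\dimh^\Delta E$ for all $E\subset\cO$.
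\end{itemize}
\end{thm}

\begin{rema}
(i) The conditions on $d$ in Theorem \ref{t4} are necessary, since the left-hand sides are at most $d$. For the equation on the circle, \textsc{Khoshnevisan, Lee, Pu and Xiao} \cite{KLPX} proved (a) for $d\ge2$ when $\sigma$ is constant, but only for $d\ge4$ when the noise is multiplicative. Our proof uses Theorem \ref{t1} only for $v$, and then iterates over scales. It applies on the circle as well, because Lemma \ref{green} holds there.

(ii) We do not know whether Theorems \ref{t1}--\ref{t3} have versions under {\bf P0} alone, and we do not track the dependence of the constants on $n$.
\end{rema}

\section{Proof of Theorems \ref{t2}, \ref{t3} and \ref{t4} (assuming Theorem \ref{t1})}\label{sec2}

Let $G_t(x,y)$ be the Neumann heat kernel. For $p=(t,x)$ and $\zeta=(s,y)$, set $G_p(\zeta)=1_{\{s<t\}}G_{t-s}(x,y)$. Equation \eqref{e1} is understood in the sense of \textsc{Walsh} \cite{Walsh}:
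\begin{equation}\label{mild}
u(p)=\int G_p(\zeta)\,\sigma(u(\zeta))\,W(d\zeta)+\int G_p(\zeta)\,b(u(\zeta))\,d\zeta .
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $|\cdot|_s$ for that of $L^s([0,T]\times[0,1])$. Constants denoted by $c$ are nonrandom, while those denoted by $C$ are random and a.s.\ finite.

For deterministic $g$, predictable $Y$ and $q\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\int gY\,dW\Big\|_q^2+\Big\|\int gY\,d\zeta\Big\|_q^2\le c\int g(\zeta)^2\,\|Y(\zeta)\|_q^2\,d\zeta .
\end{equation}
Under {\bf P0}, the moments of $u(p)$ are bounded in $p$, and
\begin{equation}\label{holder}
\|u(p)-u(p')\|_q\le c\,\Delta(p,p')^{1/2}
\end{equation}
(see \cite[(2.2)]{DKN}). Therefore $u$ and $v$ are a.s.\ H\"older continuous in the metric $\Delta$, of every order less than $1/2$.

\subsection{Comparison with the linear equation}

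Estimates of the following kind are known; see \cite{FKM,DMX,DNP}. We include a proof for our setting.

\begin{lem}\label{lin}
Assume {\bf P0}, and let $R(p,p')=u(p')-u(p)-\sigma(u(p))(v(p')-v(p))$. Almost surely, for all $p,p'\in[0,T]\times[0,1]$,
\[
\|R(p,p')\|\le C\,\Delta(p,p')^{2/3}.
\]
\end{lem}

\begin{proof}
Let $r=\Delta(p,p')\le1/4$ and $g=G_{p'}-G_p$. Set $\bar t=(t-r)^+$, $\bar p=(\bar t,x)$ and $\bar\sigma=\sigma(u(\bar p))$. Then
\begin{align*}
R(p,p')={}&\int_{s>\bar t}g\,(\sigma(u)-\bar\sigma)\,dW+\int_{s\le\bar t}g\,\sigma(u)\,dW-\bar\sigma\int_{s\le\bar t}g\,dW\\
&+\int g\,b(u)\,d\zeta+(\bar\sigma-\sigma(u(p)))(v(p')-v(p)).
\end{align*}
We claim that each term has $L^q$-norm at most $cr^{3/4}$.

For the first term, \eqref{holder} gives $\|\sigma(u(\zeta))-\bar\sigma\|_q^2\le c(r^{1/2}+\Delta(p,\zeta)^{1/2})$, and we apply \eqref{bdg} and Lemma \ref{green}(b), (c). The next two terms vanish if $\bar t=0$. Otherwise they involve only points with $\Delta(p,\zeta)\ge r^{1/2}\ge2r$, and Lemma \ref{green}(c) applies. For the fourth term, use $|g|_1\le c|g|_{12/7}\le cr^{3/4}$. For the fifth, use \eqref{holder} twice.

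Now let $r=2^{-j}$, and take an $r^2$-net of $[0,T]\times[0,1]$ with at most $cr^{-6}$ points. By the claim with $q$ large and the Borel--Cantelli lemma, for all large $j$ we have $\|R\|\le r^{2/3}$ at all pairs of net points within distance $3r$ of each other. Replacing $p$ and $p'$ by nearest net points changes $R$ by at most $Cr^{4/5}$, by H\"older continuity. The lemma follows.
\end{proof}

\subsection{Uniform dimension}

\begin{proof}[Proof of Theorem \ref{t4}]
A {\em slice} is a set $\Sigma$ of the form $\{t\}\times(0,1)$ in case (a), of the form $(0,T)\times\{x\}$ in case (b), and equal to $\cO$ in case (c). Set $\alpha=1,2,3$ in these three cases, so that $d\ge2\alpha$. Fix a compact set $K\subset\cO$. It is enough to prove that a.s., $\dimh u(E)=2\dimh^\Delta E$ for all slices $\Sigma$ and all $E\subset\Sigma\cap K$. The inequality $\le$ follows from H\"older continuity.

The {\em cells of order $j$} are the half-open rectangles of the grid $16^{-j}\mathbb Z\times4^{-j}\mathbb Z$. For $w\in\{u,v\}$, let $N^w_j(\e)$ be the supremum, over all slices $\Sigma$ and all $z\in\R^d$, of the number of cells of order $j$ that contain a point $p\in\Sigma\cap K$ with $\|w(p)-z\|\le\e$.

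\medskip\noindent{\em Step 1.} Let $\eta>0$ and $\e_j=2^{-j(1-\eta)}$. We show that a.s., for all large $j$,
\begin{equation}\label{count}
N_j^v(\e_j)\le2^{j\eta(d+1)} .
\end{equation}
This is the counting argument of \cite{Kau,MP}. The lower left corners of the counted cells lie in a common slice. For large $j$, they lie in a fixed compact neighborhood $K'\subset\cO$ of $K$, and the values of $v$ at these corners are within $4\e_j$ of each other. Let $Y_j$ be the number of $n$-tuples of distinct grid points that have these three properties.

A slice contains at most $c4^{\alpha(j-l)}$ grid points within distance $4^{-l}$ of a given grid point $p$. Since $d\ge2\alpha$, the sum of $\Delta(p,p')^{-d/2}$ over the grid points $p'\ne p$ of the slice is at most $cj2^{jd}$. We apply Theorem \ref{t1}(c) to $v$, use $r_i^{-d/2}\le\sum_{l<i}\Delta(p_i,p_l)^{-d/2}$, and sum over $p_n,\dots,p_1$ in turn. This gives
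\[
\E[Y_j]\le c\,2^{6j}\big(j2^{j\eta d}\big)^{n-1}.
\]
If \eqref{count} fails for a large $j$, then $Y_j\ge2^{-n}2^{j\eta(d+1)n}$. For $n>6/\eta$, the probabilities of these last events are summable, which proves \eqref{count}.

\medskip\noindent{\em Step 2.} Set $\Lambda_j=1\vee N_j^u(2^{-j})$ and $j'=\lceil3j/4\rceil$. Suppose that $p$ and $p'$ lie in the same cell of order $j'$, and that $u(p)$ and $u(p')$ are both within $2^{-j}$ of $z$. The matrix $\sigma(u)^{-1}$ is bounded along each sample path, so Lemma \ref{lin} gives $\|v(p')-v(p)\|\le C2^{-j}$. For large $j$ this is at most $\e_j$, and \eqref{count} yields
\[
\Lambda_j\le2^{j\eta(d+1)}\Lambda_{j'} .
\]
The number $\ell=\limsup j^{-1}\log_2\Lambda_j$ is at most $6$, and it satisfies $\ell\le\eta(d+1)+3\ell/4$. As $\eta$ is arbitrary, $\ell=0$.

Thus a cover of $u(E)$ by balls of radii $2^{-j_i}$ produces a cover of $E$ in which the $i$th ball is replaced by $2^{o(j_i)}$ cells of $\Delta$-diameter $2\cdot4^{-j_i}$. Hence $2\dimh^\Delta E\le\dimh u(E)$.
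\end{proof}

\subsection{Existence of multiple points}

In this subsection and the next, {\bf P1} and {\bf P2} hold and a type is fixed. Let $\nu=(k-1)d$. For $\bp=(p_1,\dots,p_k)$, define
\[
X(\bp)=\big(u(p_i)-u(p_{i-1})\big)_{2\le i\le k}\in\R^\nu ,
\]
and define $X^v(\bp)$ in the same way from $v$. The multiple tuples are the zeros of $X$ with distinct components.

\begin{proof}[Proof of Theorem \ref{t2}(a) and of the lower bound in (c)]
It is enough to consider one open set $U$. Fix $p=(t,x)\in U$, with $t=t_0$ for type III. Let $\Pi_0$ be the set of all $\ba=(a_1,\dots,a_k)$ with
\[
a_i=(s_i,y_i)\in[0,1]\times[4i,4i+1],
\]
where the $s_i$ are all equal for type II and all zero for type III. We give $\Pi_0$ its natural Lebesgue measure $d\ba$, of total mass $1$. For small $r$, the points $p_i=(t+r^2s_i,\,x+ry_i)$ are distinct and stay in a fixed compact subset of $U$. Set
\[
X_r(\ba)=r^{-1/2}X(\bp),\qquad X^v_r(\ba)=r^{-1/2}X^v(\bp).
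\]
Let $\psi\ge0$ be a smooth function on $\R^\nu$ with integral $1$ and support in the unit ball, and let $\psi_\e=\e^{-\nu}\psi(\cdot/\e)$. Define
\[
\mu_{r,\e}(d\ba)=\psi_\e(X_r(\ba))\,d\ba,\qquad J_{r,\e}=\mu_{r,\e}(\Pi_0),
\]
\[
I_{r,\e}=\iint\Delta(a_1,a_1')^{-\gamma}\,\mu_{r,\e}(d\ba)\,\mu_{r,\e}(d\ba').
\]
For (a), we take $\gamma=0$. For (c), we take type I and any $\gamma\in(0,3k-\nu/2)$.

\medskip\noindent{\em Step 1. Second moments.} Apply Theorem \ref{t1} to the points $p_1,\dots,p_k,p_1',\dots,p_k'$ that correspond to $\ba$ and $\ba'$, in this order. By the choice of $\Pi_0$, the nearest predecessor of $p_i$ is $p_{i-1}$, at a distance between $3r$ and $6r$. The nearest predecessor of $p_i'$ is $p_i$, at distance $r\rho_i$, where $\rho_i=\Delta(a_i,a_i')$. We may ignore the null set where some $\rho_i$ vanishes.

Let $Y_i=r^{-1/2}(u(p_i')-u(p_i))$. After integrating out $u(p_1)$, we see that the density of $(X_r(\ba),Y_1,\dots,Y_k)$ at $(z,z_1,\dots,z_k)$ is at most
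\[
c\prod_{i=1}^k\rho_i^{-d/2}\big(1+\rho_i^{-1/2}\|z_i\|\big)^{-d-1}.
\]
The blocks of $X_r(\ba')-X_r(\ba)$ are the differences $Y_i-Y_{i-1}$. Keeping them fixed and integrating out $Y_l$, we find that the density of $(X_r(\ba),X_r(\ba'))$ is at most $c\prod_{i\ne l}\rho_i^{-d/2}$, for each $l$. By taking a weighted geometric mean over $l$, we obtain the bound
\begin{equation}\label{two}
c\prod_{i=1}^k\rho_i^{-\beta_i}\qquad\text{whenever }\ 0\le\beta_i\le d/2\ \text{ and }\ \sum_i\beta_i=\nu/2 .
\end{equation}

Take first $\beta_i=\beta:=\nu/(2k)$. The product in \eqref{two} is integrable over $\Pi_0^2$ if $\beta<3$ for type I, and if $\beta<1$ for type III. For type II, it is integrable if
\[
\int_0^1\Big(\int_0^1(s^{1/2}+y)^{-\beta}dy\Big)^kds<\infty ,
\]
which holds when $k(\beta-1)<2$. In each case the condition is $\nu<Q$.

For (c), where $d\ge6$, we also take $\beta_2=\dots=\beta_k$ slightly less than $3$. Then $\beta_1$ is slightly larger than $\nu/2-3(k-1)\ge0$, so $\beta_1+\gamma<3$, and $\rho_1^{-\gamma}\prod\rho_i^{-\beta_i}$ is integrable. We conclude that, uniformly in $r$ and $\e$,
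\begin{equation}\label{mom2}
\|J_{r,\e}\|_2\le c_1,\qquad\E[I_{r,\e}]\le c .
\end{equation}

\medskip\noindent{\em Step 2. Weighted first moments.} Let $\Phi\ge0$ be a smooth function of finitely many Wiener integrals, bounded together with all its derivatives. By Theorem \ref{t1}(b), the density of $\E[\Phi1_{\{X_r(\ba)\in dz\}}]$ is Lipschitz, uniformly in $r$ and $\ba$. Hence
\begin{equation}\label{lip}
\E[\Phi J_{r,\e}]\ge\E[\Phi J_{r,\delta}]-c_\Phi\,\delta,\qquad0<\e\le\delta\le1 .
\end{equation}

Fix $\ba$ and let $r\to0$. By Lemma \ref{lin}, $X_r(\ba)-\sigma(u(p))X_r^v(\ba)\to0$ in probability, where the matrix acts on each block. The vector $X^v_r(\ba)$ is centered Gaussian. Its covariance lies between $c^{-1}I_\nu$ and $cI_\nu$, by \eqref{holder} and by Theorem \ref{t1}(a) applied to $v$.

By Lemma \ref{green}(b), the kernels that represent the coordinates of $X_r^v(\ba)$ as Wiener integrals are bounded in $L^2$ and tend to $0$ in $L^{5/3}$. So the covariance of $X_r^v(\ba)$ with any fixed Wiener integral tends to $0$. Every functional of $W$ is a limit in probability of continuous functions of finitely many Wiener integrals. Therefore, along any sequence on which the covariance matrices converge, $(X_r^v(\ba),u(p),\Phi)$ converges in law to $(\cN,u(p),\Phi)$, where $\cN$ is Gaussian and independent of $W$.

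By {\bf P1} and {\bf P2}, the density of $\sigma(z)\cN$ on the unit ball is at least some $c_2>0$, which does not depend on $z$, on $\ba$ or on the sequence. Fatou's lemma now gives
\begin{equation}\label{mom1}
\liminf_{r\to0}\E[\Phi J_{r,\delta}]\ge c_2\,\E[\Phi],\qquad0<\delta\le1 .
\end{equation}

\medskip\noindent{\em Step 3. Conclusion.} Restrict $r$ and $\e$ to reciprocals of integers. Let $A$ be the event that, for some small $r$ and some integer $m$, we have $J_{r,\e}\ge1/m$ and $I_{r,\e}\le m$ for infinitely many $\e$.

On $A$, a subsequence of $\mu_{r,\e}$ converges weakly to a non-zero measure that is carried by the zeros of $X_r$ and whose first marginal has finite $\gamma$-energy. So $U$ contains a multiple tuple. In case (c), Frostman's lemma shows that the first components of the multiple tuples form a set of $\Delta$-dimension at least $\gamma$. Theorem \ref{t4}(c) then gives $\dimh M_k\ge2\gamma$, and $2\gamma$ can be taken as close to $6k-\nu$ as we wish.

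It remains to prove that $\P(A)=1$. Fix $r$. By the definition of $A$ and the bound $\P\{I_{r,\e}>m\}\le c/m$, the variable $J_{r,\e}1_{A^c}$ tends to $0$ in probability as $\e\to0$. By \eqref{mom2}, it tends to $0$ in $L^1$. Thus
\[
\limsup_{\e\to0}\E[\Phi J_{r,\e}]\le c_1\|\Phi1_A\|_2 .
\]
Combine this with \eqref{lip}, let $r\to0$ using \eqref{mom1}, and then let $\delta\to0$. We get $c_2\E[\Phi]\le c_1\|\Phi1_A\|_2$. Letting $\Phi\to1_{A^c}$ in $L^2$ shows that $\P(A^c)=0$.
\end{proof}

\subsection{Non-existence of multiple points}

The tuples of the given type form an affine space. We equip it with Lebesgue measure $d\bp$ and the metric $\Delta(\bp,\bp')=\max_i\Delta(p_i,p_i')$. A ball of radius $4^{-j}$ has measure $c2^{-jQ}$.

Let $\Pi$ be a compact set of tuples of distinct points of $\cO$, and let $\Pi'$ be a compact neighborhood of $\Pi$ with the same property. Countably many such sets $\Pi$ cover all the tuples that concern us, so we work with one of them. Let $\Pi_m\subset\Pi$ be a $4^{-m}$-net with at most $c2^{mQ}$ elements.

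On $\Pi'$, the numbers $r_i$ are bounded above and below. Hence Theorem \ref{t1}(b) implies that
\begin{equation}\label{wd}
\E\big[\Phi\,1_{\{X(\bp)\in dz\}}\big]\le c\,\|\Phi\|_{N,4}\,dz,\qquad\bp\in\Pi',\quad0\le\Phi\in\mathbb D^\infty .
\end{equation}
By H\"older continuity, for every $\eta>0$ the following holds a.s.\ for all large $m$:
\begin{equation}\label{near}
\bp^0\in\Pi,\ \ X(\bp^0)=0,\ \ \Delta(\bp,\bp^0)\le4^{-m}\quad\Longrightarrow\quad\|X(\bp)\|\le2^{-m(1-\eta)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}(b) for $\nu>Q$, and of the upper bound in (c)]
By \eqref{wd} with $\Phi=1$, the expected number of $\bp\in\Pi_m$ with $\|X(\bp)\|\le2^{-m(1-\eta)}$ is at most $c2^{m(Q-\nu+\eta\nu)}$. If $\nu>Q$ and $\eta$ is small, this tends to $0$, and \eqref{near} shows that $X$ has no zero in $\Pi$.

If $\nu<Q$, then for large $m$, the multiple points that come from $\Pi$ are covered by at most $2^{m(Q-\nu+2\eta\nu)}$ balls of radius $2^{-m(1-\eta)}$. So they form a set of dimension at most $Q-\nu$.
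\end{proof}

The critical case is harder. Like the arguments of \cite{Tal,DMX}, ours makes use of many scales at once. We show that a zero of $X$ would force a certain singular integral to grow faster than its expectation allows.

\begin{proof}[Proof of Theorem \ref{t2}(b) for $\nu=Q$]
Define
\[
V_m=\int_{\Pi'}\big(\|X(\bp)\|\vee2^{-3m}\big)^{-\nu}\,d\bp .
\]
By \eqref{wd}, $\E[V_m]\le cm$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{m\to\infty}V_m/m<\infty\quad\text{a.s.}
\end{equation}

\medskip\noindent{\em Step 1. A Gaussian average over scales.} Fix $\tau\in(0,1)$, and let $f_\tau(z)=(\|z\|^2+\tau^2)^{-\nu/2}$ for $z\in\R^\nu$. For $\bp\in\Pi$, set
\[
A_j(\bp)=\{\bp':4^{-j-1}<\Delta(\bp,\bp')\le4^{-j}\},\qquad\xi_j(\bp,\bp')=2^j\big(X^v(\bp')-X^v(\bp)\big).
\]
The shell $A_j(\bp)$ has measure $c_02^{-j\nu}$, and it is contained in $\Pi'$ for large $j$. For large $m$, define
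\[
S_m(\bp)=\frac1m\sum_{j=m+1}^{2m}2^{j\nu}\int_{A_j(\bp)}f_\tau\big(\xi_j(\bp,\bp')\big)\,d\bp' .
\]
For $\bp'\in A_j(\bp)$, the vector $\xi_j$ is centered Gaussian with covariance at most $c^2I_\nu$. Therefore, with $\cN$ standard normal in $\R^\nu$,
\[
\E[S_m(\bp)]\ge c_0\,\E[f_\tau(c\cN)]=:4\kappa(\tau).
\]
Since $\E[\|\cN\|^{-\nu}]=\infty$, we have $\kappa(\tau)\to\infty$ as $\tau\to0$.

The Malliavin derivative of a coordinate of $\xi_j$ is deterministic. By Lemma \ref{green}(b), its norms in $L^2$, $L^{5/2}$ and $L^{5/3}$ are at most $c$, $c2^{3j/5}$ and $c2^{-3j/5}$, respectively. By H\"older's inequality, the inner product of two such derivatives, at scales $j$ and $l$, is at most $c2^{-3|j-l|/5}$ in absolute value. All the derivatives of $f_\tau$ are bounded, so a.s.,
\[
\|DS_m(\bp)\|_\cH^2\le\frac{c_\tau}{m^2}\sum_{j,l=m+1}^{2m}2^{-3|j-l|/5}\le\frac{c_\tau'}m,\qquad\|D^iS_m(\bp)\|_{\cH^{\otimes i}}\le c_{\tau,i}\quad(i\ge1).
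\]
By Proposition \ref{conc}, there is $\lambda=\lambda(\tau)>0$ such that
\begin{equation}\label{ld}
\P\{S_m(\bp)\le2\kappa(\tau)\}\le e^{-4\lambda m}.
\end{equation}

\medskip\noindent{\em Step 2. The average is large near every zero.} Let $g:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\kappa(\tau)]$ and to $0$ on $[2\kappa(\tau),\infty)$. Set $\Phi=g(S_m(\bp))$. This variable and its Malliavin derivatives are bounded uniformly in $m$ and $\bp$, and they vanish outside the event in \eqref{ld}. Hence $\|\Phi\|_{N,4}\le c_\tau e^{-\lambda m}$. By \eqref{wd} and the equality $\nu=Q$,
\[
\P\big\{\exists\,\bp\in\Pi_{3m}:\ \|X(\bp)\|\le2^{-3m(1-\eta)},\ S_m(\bp)\le\kappa(\tau)\big\}\le c_\tau\,2^{3m\eta\nu}e^{-\lambda m}.
\]
Choose $\eta\in(0,1/3)$ so small that the right-hand side is summable. By the Borel--Cantelli lemma and \eqref{near}, a.s.\ for all large $m$, every $\bp\in\Pi_{3m}$ within distance $4^{-3m}$ of a zero of $X$ in $\Pi$ satisfies $S_m(\bp)>\kappa(\tau)$.

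\medskip\noindent{\em Step 3. Conclusion.} Suppose that $X(\bp^0)=0$ with $\bp^0\in\Pi$, and let $\bp\in\Pi_{3m}$ be within distance $4^{-3m}$ of $\bp^0$. The function $u$ takes the same value $z$ at all $k$ components of $\bp^0$. So the same matrix $\sigma(z)$ appears when Lemma \ref{lin} is applied at each of them. For $m<j\le2m$ and $\bp'\in A_j(\bp)$, this gives
\[
\|X(\bp')\|\le\|\sigma(z)\|\,\|X^v(\bp')-X^v(\bp^0)\|+C2^{-4j/3}.
\]
Moreover, $\|X^v(\bp)-X^v(\bp^0)\|\le C2^{-3m(1-\eta)}=o(2^{-2m})$. Let $c_3=1+\sup\|\sigma\|$. For all large $m$, it follows that
\[
\|X(\bp')\|\vee2^{-3m}\le c_3\,2^{-j}\big(\|\xi_j(\bp,\bp')\|^2+\tau^2\big)^{1/2}.
\]
The shells are disjoint, so
\[
V_m\ge c_3^{-\nu}\,m\,S_m(\bp)\ge c_3^{-\nu}\,m\,\kappa(\tau).
\]
Now let $\tau\to0$ along a sequence. We find that $V_m/m\to\infty$ a.s.\ on the event that $X$ has a zero in $\Pi$. By \eqref{fatou}, this event has probability $0$.
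\end{proof}

\subsection{Local times}

\begin{proof}[Proof of Theorem \ref{t3}]
We follow the Fourier method of \textsc{Berman} \cite{Ber}. Fix a compact rectangle $K\subset\cO$ and $0<\gamma<\min(1,3-d/2)$. Given $\xi_1,\dots,\xi_n\in\R^d$, define $\theta_1,\dots,\theta_n$ by
\[
\xi_i=\theta_i-\sum_{l\ge2:\ \pi(l)=i}\theta_l .
\]
This change of variables has Jacobian $1$, and
\[
\sum_i\xi_i\cdot u(p_i)=\sum_ir_i^{1/2}\theta_i\cdot Z_i,\qquad\prod_i(1+\|\xi_i\|)\le\prod_i(1+\|\theta_i\|)^2 .
\]
By Theorem \ref{t1}(b), the characteristic function of $Z$ decays faster than any power, uniformly in the points. Therefore
\[
\int_{\R^{nd}}\prod_i(1+\|\xi_i\|)^\gamma\,\Big|\E\Big[e^{\mathrm i\sum_i\xi_i\cdot u(p_i)}\Big]\Big|\,d\xi\le c\prod_ir_i^{-d/2-\gamma}.
\]
Let $B\subset K$ be a Borel set, and let $\beta=1-(d/2+\gamma)/3>0$. By Lemma \ref{green}(d), the integral of the right-hand side over $B^n$ is at most $c|B|^{n\beta}$.

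Set $L_\e(z,B)=\int_B\psi_\e(u(p)-z)\,dp$, where $\psi_\e$ is now a mollifier on $\R^d$. We write $\psi_\e$ as a Fourier integral and use
\[
|\hat\psi(\e\xi)e^{-\mathrm i\xi\cdot z}-\hat\psi(\e'\xi)e^{-\mathrm i\xi\cdot z'}|\le c\,\|\xi\|^\gamma\big(|\e-\e'|+\|z-z'\|\big)^\gamma .
\]
For every even $n$, we obtain
\[
\|L_\e(z,B)\|_n\le c|B|^\beta,\qquad\|L_\e(z,B)-L_{\e'}(z',B)\|_n\le c\big(|\e-\e'|+\|z-z'\|\big)^\gamma .
\]
The first bound applies in particular to the symmetric difference of two rectangles. By Kolmogorov's continuity theorem, $L_\e(z,B)$ extends continuously to $\e=0$, jointly in $z$ and the corners of the rectangle $B$. The limit is H\"older continuous in $z$ of every order less than $\gamma$, and it is the required density. Finally, $L(\cdot,B)$ is continuous, vanishes outside $u(B)$ and has integral $|B|$. So $u(B)$ contains a ball if $|B|>0$.
\end{proof}

\section{Elements of Malliavin calculus}\label{sec3}

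Our reference is \textsc{Nualart} \cite{Nua}. Let $\cH=L^2([0,T]\times[0,1];\R^d)$, and let $D$ be the derivative operator associated with $W$. The space $\mathbb D^\infty$ consists of the random variables for which all the norms
\[
\|F\|_{N,q}=\Big(\E[|F|^q]+\sum_{i=1}^N\E\big[\|D^iF\|_{\cH^{\otimes i}}^q\big]\Big)^{1/q}
\]
are finite. The Malliavin matrix of $F=(F^1,\dots,F^m)$ is $\gamma_F=(\langle DF^i,DF^j\rangle_\cH)_{i,j}$. We shall use three known results.

\begin{prop}[{\cite[Proposition 2.1.4]{Nua}}]\label{ibp}
Let $F\in(\mathbb D^\infty)^m$, and suppose that $(\det\gamma_F)^{-1}$ has moments of all orders. For every multi-index $\alpha$, every $\Phi\in\mathbb D^\infty$ and every smooth $f$ that is bounded together with its derivatives,
\[
\big|\E[\partial^\alpha f(F)\,\Phi]\big|\le c\,\sup|f|\;\|\Phi\|_{|\alpha|,2}.
\]
The constant depends only on $m$, $\alpha$, and upper bounds for finitely many Sobolev norms of $F$ and moments of $(\det\gamma_F)^{-1}$.
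\end{prop}

\begin{prop}[Gaussian concentration; see \cite{Ust}]\label{conc}
If $F\in\mathbb D^\infty$ and $\|DF\|_\cH\le a$ a.s., then $\P\{F\le\E[F]-y\}\le\exp(-y^2/(2a^2))$ for all $y>0$.
\end{prop}

\begin{prop}[{\cite[Propositions 4.1 and 6.2, and (2.2)]{DKN}}]\label{sob}
Assume {\bf P1}. For all $N$ and $q$,
\[
\|u(p)\|_{N,q}\le c,\qquad\|u(p)-u(p')\|_{N,q}\le c\,\Delta(p,p')^{1/2}.
\]
For $\zeta_0=(s_0,y_0)$, the matrix $D_{\zeta_0}u(p)$ vanishes if $s_0>t$, and otherwise
\begin{equation}\label{deri}
\begin{split}
D_{\zeta_0}u(p)=G_p(\zeta_0)\,\sigma(u(\zeta_0))&+\int_{s>s_0}G_p(\zeta)\,\sigma'(u(\zeta))D_{\zeta_0}u(\zeta)\,W(d\zeta)\\
&+\int_{s>s_0}G_p(\zeta)\,b'(u(\zeta))D_{\zeta_0}u(\zeta)\,d\zeta .
\end{split}
\end{equation}
\end{prop}

\section{The upper bound on the $n$-point density}\label{sec4}

Throughout this section, {\bf P1} and {\bf P2} hold.

\subsection{Derivatives in localized directions}

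The next lemma shows that a suitable adapted perturbation of the noise moves the solution by a prescribed bump function, up to a small error.

\begin{lem}\label{dir}
Let $\varphi:\cO\to\R^d$ be smooth, with $\|\varphi\|\le1$ and with compact support contained in a $\Delta$-ball of radius $\rho$. Set
\[
h(\zeta)=\sigma(u(\zeta))^{-1}(\partial_s-\partial_y^2)\varphi(\zeta).
\]
For every $q\ge2$ there is $c$, which does not depend on $\varphi$ or $\rho$, such that
\[
\sup_p\big\|\langle Du(p),h\rangle_\cH-\varphi(p)\big\|_q\le c\,\rho^{1/2}.
\]
\end{lem}

\begin{proof}
The process $h$ is bounded and predictable. By Proposition \ref{sob}, the $\R^d$-valued process $Y(p)=\langle Du(p),h\rangle_\cH$ is adapted, and its moments are bounded in $p$.

Multiply \eqref{deri} by $h(\zeta_0)$ and integrate over $\zeta_0$. The variable $h(\zeta_0)$ is measurable at time $s_0$, so it can be moved inside the stochastic integral over $\{s>s_0\}$, and the stochastic Fubini theorem applies. Since $\varphi$ has compact support in $\cO$,
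\[
\int G_p\,\sigma(u)\,h\,d\zeta=\int G_p\,(\partial_s-\partial_y^2)\varphi\,d\zeta=\varphi(p).
\]
Hence $w=Y-\varphi$ satisfies
\[
w(p)=\int G_p\,\sigma'(u)(\varphi+w)\,dW+\int G_p\,b'(u)(\varphi+w)\,d\zeta .
\]
Let $m(t)=\sup_x\|w(t,x)\|_q^2$, which is a bounded function. The support of $\varphi$ has measure at most $c\rho^3$, so Lemma \ref{green}(a), (d) gives $\int G_p^2\|\varphi\|^2d\zeta\le c\rho$. By \eqref{bdg} and the bound $\int_0^1G_t(x,y)^2dy=G_{2t}(x,x)\le ct^{-1/2}$,
\[
m(t)\le c\rho+c\int_0^t(t-s)^{-1/2}m(s)\,ds .
\]
One iteration of this inequality, followed by Gronwall's lemma, yields $m(t)\le c\rho$.
\end{proof}

\subsection{Negative moments of the Malliavin determinant}

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Fix a smooth function $\chi:\R^2\to[0,1]$ with $\chi(0)=1$ and with compact support in $\{|s|^{1/2}+|y|<1\}$. Write $p_i=(t_i,x_i)$, and for $\e>0$ set
\[
\varphi_i(s,y)=\chi\Big(\frac{s-t_i}{(\e r_i)^2},\,\frac{y-x_i}{\e r_i}\Big).
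\]
The numbers $r_i$ are bounded. So there is $\e_0\in(0,1)$, depending only on $K$ and $T$, such that each $\varphi_i$ has compact support in $\cO$ when $\e\le\e_0$. By the definition of $r_i$,
\begin{equation}\label{tri}
\varphi_i(p_i)=1,\qquad\varphi_i(p_j)=0\quad\text{for }j<i .
\end{equation}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $h_{i,a}$ be the direction that Lemma \ref{dir} associates with $\varphi_ie_a$. By {\bf P2} and scaling,
\begin{equation}\label{cost}
\|h_{i,a}\|_\cH^2\le c\,(\e r_i)^{-4}(\e r_i)^3=\frac c{\e r_i}.
\end{equation}

Let $M$ be the $nd\times nd$ matrix with entries $\langle Du_{a'}(p_j),h_{i,a}\rangle_\cH$. By Lemma \ref{dir}, each entry is within $c\e^{1/2}$ of $\varphi_i(p_j)\delta_{aa'}$ in every $L^q(\Omega)$. By \eqref{tri}, these deterministic numbers form a triangular matrix with unit diagonal and entries in $[0,1]$. Expanding the determinant and applying H\"older's inequality, we get
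\begin{equation}\label{detM}
\|\det M-1\|_q\le c_q\,\e^{1/2}\qquad\text{for all }q\ge1 .
\end{equation}

Let $F=(u(p_1),\dots,u(p_n))$. The Cauchy--Schwarz inequality in the exterior power $\bigwedge^{nd}\cH$, Hadamard's inequality and \eqref{cost} give
\[
(\det M)^2\le\det\gamma_F\,\prod_{i,a}\|h_{i,a}\|_\cH^2\le c\,\det\gamma_F\,\prod_{i=1}^n(\e r_i)^{-d}.
\]
In this product, each group of $d$ directions contributes its own scale $r_i$.

By \eqref{Z}, the vector $Z$ is the image of $F$ under a triangular matrix with determinant $\prod r_i^{-d/2}$. Thus $\det\gamma_Z=\det\gamma_F\prod r_i^{-d}$, and the scales cancel:
\[
\det\gamma_Z\ge c_4\,\e^{nd}(\det M)^2
\]
for some $c_4>0$. Together with \eqref{detM}, this implies that for all $\e\le\e_0$ and $q\ge1$,
\[
\P\big\{\det\gamma_Z<c_4\,\e^{nd}/4\big\}\le\P\big\{|\det M-1|>1/2\big\}\le c_q'\,\e^{q/2}.
\]
None of the constants depends on the points, and (a) follows.
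\end{proof}

\subsection{Proof of Theorem \ref{t1}(b) and (c)}

By Proposition \ref{sob} and the normalization in \eqref{Z}, all the Sobolev norms of $Z$ are bounded uniformly in the points. In view of (a), Proposition \ref{ibp} applies to $Z$ with uniform constants.

Let $\hat f(\xi)=\E[\Phi\,e^{\mathrm i\xi\cdot Z}]$. Apply Proposition \ref{ibp} to the function $z\mapsto e^{\mathrm i\xi\cdot z}$, with $\Phi Z^\beta$ in place of $\Phi$. Using H\"older's inequality for Sobolev norms, we obtain, for all multi-indices $\alpha$ and $\beta$,
\[
|\xi^\alpha\partial^\beta\hat f(\xi)|\le c\,\|\Phi Z^\beta\|_{|\alpha|,2}\le c\,\|\Phi\|_{|\alpha|,4}.
\]
So $\hat f$ is a Schwartz function, and each of its seminorms is at most $c\|\Phi\|_{N,4}$ for some $N$. Fourier inversion gives (b). Part (c) follows from (b), with $\Phi=1$ and $\alpha=0$, by the change of variables \eqref{Z}. \qed

\section{Appendix}

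The following bounds on the Green kernel were used above.

\begin{lem}\label{green}
Let $p,p',\zeta\in[0,T]\times[0,1]$, $r=\Delta(p,p')$ and $g=G_{p'}-G_p$.
\begin{itemize}
\item[\rm(a)] $G_p(\zeta)\le c\,\Delta(p,\zeta)^{-1}$. If $\Delta(p,\zeta)\ge2r$, then $|g(\zeta)|\le c\,r\,\Delta(p,\zeta)^{-2}$.
\item[\rm(b)] If $3/2<s<3$, then $|g|_s\le c_s\,r^{3/s-1}$.
\item[\rm(c)] $\int g^2\,\Delta(p,\zeta)^{1/2}d\zeta\le c\,r^{3/2}$. If $\rho\ge2r$, then $\int_{\Delta(p,\zeta)\ge\rho}g^2\,d\zeta\le c\,r^2/\rho$.
\item[\rm(d)] If $0\le\beta<3$ and $B$ is a Borel set, then $\int_B\Delta(p,\zeta)^{-\beta}d\zeta\le c_\beta\,|B|^{1-\beta/3}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ be the heat kernel on $\R$, extended by $0$ to $t\le0$. It is smooth away from the origin. Under parabolic dilations, $\Gamma$, $\partial_x\Gamma$ and $\partial_t\Gamma$ are homogeneous of degrees $-1$, $-2$ and $-3$. We have
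\[
G_t(x,y)=\sum_{l\in\mathbb Z}\big[\Gamma(t,x-y-2l)+\Gamma(t,x+y-2l)\big].
\]
Every spatial argument in this sum is at least $|x-y|$ in absolute value, and the terms with $|l|\ge2$ add up to a function that is bounded together with its derivatives. This proves the first bound in (a). The second follows from the mean value theorem on the segment from $p$ to $p'$, on which $\Delta(\cdot,\zeta)\ge\Delta(p,\zeta)/2$.

A $\Delta$-ball of radius $\rho$ in $\R^2$ has measure $c\rho^3$. To prove (b) and (c), use the first bound in (a) for $G_p$ and $G_{p'}$ on $\{\Delta(p,\zeta)<2r\}$, use the second bound elsewhere, and integrate. For (d), note that among sets of a given measure, the integral is largest for a $\Delta$-ball centered at $p$.
\end{proof}

\end{document}
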